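# A short proof of the dimension bound for nilpotent fundamental groups in nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro, Pan and Zhu proved that an open $n$-manifold with $\mathrm{Ric}\ge0$ and sublinear diameter growth satisfies $n\ge 4s(s-1)+k+1$ if its fundamental group contains a torsion-free nilpotent group of rank $k$ and step $s\ge2$. We give a short proof using only classical comparison geometry on smooth manifolds. It yields a stronger bound, which is within one of the optimum for every such group.

## 1. Introduction

Throughout, $M^n$ is an open (complete, connected, noncompact) Riemannian manifold with $\mathrm{Ric}\ge0$ and *sublinear diameter growth*. This means that $\operatorname{diam}\partial B(p,R)=o(R)$, with distances measured in $M$.

Wei [We] showed that $\pi_1(M)$ can be torsion-free, nilpotent and nonabelian. The best known restriction on the dimension is due to Navarro, Pan and Zhu, who also give an example of dimension $13$.

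**Theorem A** ([NPZ]). *If $\pi_1(M)$ contains a torsion-free nilpotent subgroup of rank $k$ and step $s\ge2$, then $n\ge 4s(s-1)+k+1$. Consequently, $\pi_1(M)$ is virtually abelian if $n<12$.*

Their proof, the only one we know of, starts from Pan's theory of equivariant asymptotic cones [Pa]. It then reconstructs a Riemannian metric on an RCD limit space. This uses constancy of dimension, Hölder continuity of tangent cones, Berestovskii's theorem, needle decomposition, nonsmooth second-order calculus and distributional Ricci curvature.

We use none of these, and no Gromov–Hausdorff limit. In particular, the auxiliary RCD estimate [NPZ, Theorem B] is neither needed nor reproved. We obtain a stronger statement.

**Theorem 1.** *Let $\Lambda\le\pi_1(M)$ be torsion-free nilpotent of step $s\ge2$. Let $d_1,\dots,d_s$ be the ranks of the quotients of its lower central series. Then*
$$n\ge 1+D(\Lambda),\qquad D(\Lambda):=\sum_{l=1}^s(2l-1)^2d_l .$$

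Since $\sum d_l=k$ and $d_s\ge1$, we have $D(\Lambda)\ge k-1+(2s-1)^2=4s(s-1)+k$. This is at least $11$, because $k\ge3$. As $\pi_1(M)$ has a torsion-free nilpotent subgroup of finite index (§2), Theorem A follows.

For $s\ge3$ the improvement is strict. For example, $s=3$, $k=4$ gives $n\ge37$ instead of $n\ge29$. Section 7 shows that dimension $D(\Lambda)+2$ always occurs.

**The idea.** In Wei's examples, $M$ carries the left-invariant $1$-forms $\theta^1,\dots,\theta^k$ of a nilmanifold. Their lengths $\ell_j$ are functions of the radial coordinate, and the radial Ricci inequality gives
$$\sum_{j=1}^k\int_0^\infty\Big(\eta'+\frac{\ell_j'}{\ell_j}\,\eta\Big)^2dt\le(n-1)\int_0^\infty\eta'^2\,dt,\qquad \eta\in\mathrm{Lip}_c(0,\infty).\tag{1}$$
Commutators force $\ell_j(t)$ to grow at least like $t^{l-1}$ when $\theta^j$ belongs to the $l$-th layer. Taking $\eta$ close to $\sqrt t$ then gives the bound.

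On a general $M$, we construct the $\theta^j$ by a barycentre (§3) and define the $\ell_j$ by averaging over spheres (§§4–5). Inequality (1) then follows from Bochner's formula (§6). The strategy of playing radial curvature against the distortion of commutators comes from [Pa, NPZ].

**Tools.** We identify vector fields with $1$-forms. The following facts hold on complete $n$-manifolds with $\mathrm{Ric}\ge0$, with $C=C(n)$.

- **(T1) Comparison.** The ratios $\operatorname{area}\partial B(x,t)/t^{n-1}$ and $\operatorname{vol}B(x,t)/t^n$ are nonincreasing, and $\Delta d(x,\cdot)\le(n-1)/d(x,\cdot)$ as distributions.
- **(T2) Bochner.** For compactly supported $X\in W^{1,2}$, $\int|\nabla X|^2\le\int|dX|^2+(\operatorname{div}X)^2$.
- **(T3) Poincaré** [Bu]. On a ball $B$ of radius $R$, $\int_B|u-u_B|^2\le CR^2\int_B|\nabla u|^2$, where $u_B$ is the average.
- **(T4) Gradient estimate** [CY]. A positive harmonic function on $B(x,1)$ satisfies $|\nabla h|(x)\le Ch(x)$.
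- **(T5) Cutoffs** [CC, Theorem 6.33]. There is a smooth $\varphi_R$ with values in $[0,1]$, equal to $1$ on $B(x,R)$ and supported in $B(x,2R)$, with $R|\nabla\varphi_R|+R^2|\Delta\varphi_R|\le C$.
- **(T6) Excess** [AG]. Let $x$ be the midpoint of a minimal geodesic of length $2L$ from $a$ to $b$. If $d(x,y)\le\varepsilon L\le L/3$, then $d(y,a)+d(y,b)-2L\le C\varepsilon^{n/(n-1)}L$.
- **(T7) Topology.** A manifold with more than one end is the product of $\mathbb R$ and a compact manifold [CG]. A finitely generated fundamental group has a torsion-free nilpotent subgroup of finite index [Mi, Gr].

We also use Malcev's theory [Ra, Chapter II]. A finitely generated torsion-free nilpotent group is a lattice in a simply connected nilpotent Lie group $G$. The logarithms of its generators generate the Lie algebra $\mathfrak g$. Moreover $d_l=\dim\mathfrak g^l/\mathfrak g^{l+1}$, where $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{l+1}=[\mathfrak g,\mathfrak g^l]$. Subgroups are finitely generated and correspond to subalgebras, and those of finite index correspond to $\mathfrak g$ itself. We write BCH for the Baker–Campbell–Hausdorff formula.

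## 2. Reduction to $\Lambda=\pi_1(M)$

Let $r=d(p,\cdot)$, and use the same letter for its lift to any cover. Fix a ray $\sigma$ from $p$. Sublinear diameter growth says that
$$d\big(x,\sigma(r(x))\big)=o(r(x)).\tag{2}$$
Let $\Gamma=\pi_1(M)$ act on the universal cover $(\tilde M,\tilde p)$. Put $|\gamma|=d(\tilde p,\gamma\tilde p)$ and $\Gamma(R)=\{\gamma:|\gamma|\le R\}$. The first lemma is Sormani's argument [So].

**Lemma 2.** *There are $R_0$ and $C$ such that, for $R\ge R_0$, every element of $\Gamma(2R)$ is a product of at most $C$ elements of $\Gamma(R)$.*

*Proof.* Let $|\gamma|=2L$ be large, and let $x$ be the midpoint of a minimal geodesic from $\tilde p$ to $\gamma\tilde p$. Suppose $r(x)>(1-\delta)L$. By (2), some lift $y$ of $\sigma((1+\delta)L)$ has $d(x,y)\le3\delta L$. Its distances to $\tilde p$ and $\gamma\tilde p$ are at least $(1+\delta)L$. So (T6) gives $2\delta\le C(3\delta)^{n/(n-1)}$, which is false for a small $\delta=\delta(n)$.

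Hence $x$ is within $(1-\delta)L$ of some $\gamma_1\tilde p$. Both $|\gamma_1|$ and $|\gamma_1^{-1}\gamma|$ are then at most $(1-\delta/2)|\gamma|$. Repeat this splitting a bounded number of times. ∎

In particular $\Gamma$ is finitely generated. By (T7) it has a torsion-free nilpotent subgroup $\Gamma'$ of finite index. The next lemma uses a standard connectedness argument; compare [AG].

**Lemma 3.** *A finite cover $M'$ of $M$ with one end has sublinear diameter growth.*

*Proof.* For large $R$, the set $\{r<R+1\}\subset M'$ is connected and carries the finitely generated group $H_1(M')$. Let $W$ be the unbounded component of $\{r>R-1\}$. Let $U$ be the union of the other components with $\{r<R+1\}$. The connected open sets $U,W$ cover $M'$, and $H_1(U)\to H_1(M')$ is onto. By Mayer–Vietoris, $U\cap W$ is connected.

Let $\sigma_1,\dots,\sigma_N$ be the lifts of $\sigma$. The set $U\cap W\subset\{|r-R|<1\}$ contains all the points $\sigma_a(R)$. By (2) it is covered by balls of radius $o(R)$ about them. So these points are within $o(R)$ of each other, and (2) holds on $M'$ with $\sigma_1$. Finally, $r-d(\sigma_1(0),\cdot)$ is bounded. ∎

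Since $\Lambda\cap\Gamma'$ has finite index in $\Lambda$, the Lie algebra of $\Lambda$ embeds in that of $\Gamma'$. Summation by parts gives
$$D=\dim\mathfrak g+8\sum_{l\ge2}(l-1)\dim\mathfrak g^l,$$
so $D(\Lambda)\le D(\Gamma')$. Also $\Gamma'$ is not virtually abelian, so $\tilde M/\Gamma'$ has one end by (T7).

By Lemma 3 we may therefore assume $\Lambda=\Gamma$. We scale the metric so that $R_0=1$. From now on, constants $C$ may depend on $M$.

## 3. A Maurer–Cartan form on $M$

### Norms at each scale

For $R\ge1$, let $K_R\subset\mathfrak g$ be the convex hull of all iterated brackets, of length at least one, of elements of $\log\Gamma(R)$. (Compare the nilboxes of [BG].) It is the unit ball of a norm $\|\cdot\|_R$, and
$$\|[X,X']\|_R\le\|X\|_R\|X'\|_R,\qquad \|X\|_R\le C\|X\|_{2R}.\tag{3}$$
The first inequality holds by construction. The second follows from the first, Lemma 2 and BCH.

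For an integer $m\ge1$ we have $m\log\Gamma(R)\subset\log\Gamma(mR)$, and this scaling multiplies brackets of length $l$ by $m^l$. Hence
$$\|X\|_R\le\frac{2R'}R\|X\|_{R'}\quad(1\le R'\le R),\qquad \|X\|_R\le CR^{-l}\|X\|_1\quad(X\in\mathfrak g^l).\tag{4}$$

Fix a basis $E_1,\dots,E_k$ of $\mathfrak g$ and integers $1=s_1\le\dots\le s_k$ such that $\mathfrak g^l=\operatorname{span}\{E_j:s_j\ge l\}$. Put $c_j=2s_j-1$, so that $D(\Gamma)=\sum c_j^2$.

Choose $E_j^R\in K_R\cap\operatorname{span}(E_j,\dots,E_k)$ with the largest possible $E_j$-coefficient, and call this coefficient $\lambda_j(R)$. It is nondecreasing in $R$. Let $x_R^1,\dots,x_R^k$ be the coordinates in the basis $(E_j^R)$. Then
$$\lambda_j(R)\ge R^{s_j}/C,\qquad |x_R^j(X)|\le2^{j-1}\|X\|_R.\tag{5}$$
The first bound follows from (4). For the second, subtract the components of $X$ in order. Each coefficient is at most the norm of the current remainder, so each subtraction at most doubles that norm.

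### The form

Put $\rho=\max(1,r)$.

**Proposition 4.** *There is a smooth $\Gamma$-equivariant map $F=\exp Y:\tilde M\to G$ with the following properties. The $\mathfrak g$-valued form $\theta=F^{-1}dF$ descends to $M$, and for every $R\ge1$,*
$$\|Y\|_R\le C\ \text{ on }B(\tilde p,R),\qquad \|\theta\|_R+\rho\,\|\operatorname{div}\theta\|_R\le C/R\ \text{ on }B(p,R).$$

*Proof.* We first build a partition of unity. Form $1+\sum_{l\ge0}2^l(1-\varphi_{2^l})$ from the cutoffs (T5). Call the result $\hat d$ on $(\tilde M,\tilde p)$ and $\hat r$ on $(M,p)$. The function $\hat d$ is within a factor $2$ of $\max(1,d(\tilde p,\cdot))$ and satisfies $|\nabla\hat d|+\hat d\,|\Delta\hat d|\le C$. The analogous statements hold for $\hat r$.

On $\tilde M$ put $\phi=\beta(\hat d/\hat r)$, where $\beta\ge0$ is smooth, equal to $1$ on $[0,8]$ and to $0$ on $[9,\infty)$. Then $\phi=1$ where $d(\tilde p,\cdot)\le2\rho$, and $\phi=0$ where $d(\tilde p,\cdot)\ge36\rho$. Also $\rho|\nabla\phi|+\rho^2|\Delta\phi|\le C$. Define
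$$w_\gamma(x)=\phi(\gamma^{-1}x)\Big/\sum_{\gamma'\in\Gamma}\phi(\gamma'^{-1}x).$$
On $B(\tilde p,R)$, only the $w_\gamma$ with $\gamma\in\Gamma(37R)$ are nonzero.

Every point of $M$ has a lift $x$ with $d(\tilde p,x)=r(x)$. At such a lift the denominator is at least $\#\Gamma(\rho)$. By (T1), boundedly many translates of $\Gamma(\rho)$ cover $\Gamma(38\rho)$. So at such a lift
$$\rho\sum_\gamma|\nabla w_\gamma|+\rho^2\sum_\gamma|\Delta w_\gamma|\le C.\tag{6}$$

Let $F(x)$ be the barycentre in the sense of Buser and Karcher [BK], defined by
$$\sum_\gamma w_\gamma(x)\log\big(F(x)^{-1}\gamma\big)=0.$$
Equivalently, $Y(x)$ is a fixed point of
$$\Psi(Y)=Y+\sum_\gamma w_\gamma\log(e^{-Y}\gamma)=\sum_\gamma w_\gamma\big(\log\gamma-\tfrac12[Y,\log\gamma]+\cdots\big).$$
If $Y-Y'\in\mathfrak g^l$, then $\Psi(Y)-\Psi(Y')\in\mathfrak g^{l+1}$. So there is a unique fixed point, namely $Y=\Psi^s(0)$. Uniqueness gives equivariance.

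Expanding $\Psi^s(0)$ writes $Y$ as a universal finite linear combination of sums
$$\sum_{\gamma_1,\dots,\gamma_m}w_{\gamma_1}\cdots w_{\gamma_m}\,P(\log\gamma_1,\dots,\log\gamma_m),$$
where each $P$ is an iterated bracket. By (3), $\|Y\|_R\le C$ on $B(\tilde p,R)$. By (3) and (6), $\rho\|dY\|_\rho+\rho^2\|\Delta Y\|_\rho\le C$ at the lifts chosen above. The formula
$$\theta=\sum_{l=0}^{s-1}\frac{(-\operatorname{ad}Y)^l}{(l+1)!}\,dY\tag{7}$$
now gives $\rho\|\theta\|_\rho+\rho^2\|\operatorname{div}\theta\|_\rho\le C$ on $M$. Apply (4) with $R'=\rho$. ∎

## 4. Averaging over spheres

### Choice of scales

Put $\Phi(R)=\prod_j(\lambda_j(R)/R^{s_j})^{c_j}$. This function is locally bounded, and by (5) it is bounded away from zero. So for each $i$, $R^{1/i}\Phi(R)\to\infty$ as $R\to\infty$. Choose $R_i\ge i$ at which $R^{1/i}\Phi(R)$ is at least half its supremum over $[1,R_i]$.

To avoid passing repeatedly to subsequences, we take all limits in $i$ along a fixed nonprincipal ultrafilter. Then
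$$\lim\Phi(tR_i)/\Phi(R_i)\le2\qquad(0<t\le1).\tag{8}$$

From now on $M$ and $\tilde M$ carry the metrics $R_i^{-2}g$. Distances, balls, $r$ and $\sigma$ refer to these metrics, and $\mathfrak m$ is the volume normalized by $\mathfrak m(B(p,1))=1$. The objects $\Gamma(R)$, $K_R$ and $\lambda_j(R)$ keep their earlier meaning. All fields on $M$ are sequences indexed by $i$, and we suppress the index. A function $\psi$ on $(0,\infty)$ is also regarded as the function $\psi\circ r$ on $M$.

By (T1), $r_*\mathfrak m=v_i\,dt$ with $v_i/t^{n-1}$ nonincreasing and
$$\int_0^tv_i\le\max(1,t^n),\qquad\int_t^{t+2}v_i\ge\mathfrak m\big(B(\sigma(t+1),1)\big)\ge(t+2)^{-n}.$$
So the $v_i$ are bounded above and away from zero, locally uniformly on $(0,\infty)$. Let $v$ be their weak-$*$ limit in $L^\infty_{\rm loc}$.

### Tame fields and means

An *annulus* is a set $\{a\le r\le b\}$ with $0<a<b$ fixed. We use the following terms.

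- A field is *bounded*, or *$L^2$-bounded*, if its sup norm, or $L^2(\mathfrak m)$ norm, on each annulus stays bounded as $i\to\infty$.
- A $W^{1,2}_{\rm loc}$ field is *tame* if it is bounded and its covariant derivative is $L^2$-bounded.
- We write $\phi_1\approx\phi_2$ if $\phi_1-\phi_2\to0$ in $L^2(\mathfrak m)$ on each annulus.

Products and contractions of tame fields are tame, and so is every $\psi\in W^{1,2}_{\rm loc}(0,\infty)$. A smooth vector field $X$ is tame if $X$, $dX$ and $\operatorname{div}X$ are bounded: apply (T2) to $\psi X$ for a cutoff $\psi$. If $\phi\approx0$ is bounded and $\psi\in L^2_{\rm loc}(0,\infty)$, then $\psi\phi\approx0$, as one sees by truncating $\psi$.

By the Riesz theorem, an $L^2$-bounded function $\phi$ has a *mean* $\bar\phi\in L^2_{\rm loc}(0,\infty)$, defined by
$$\lim\int\phi\psi\,d\mathfrak m=\int\bar\phi\,\psi\,v\,dt\qquad\text{for compactly supported }\psi\in L^2(0,\infty).$$
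The mean is linear, monotone and unchanged under $\approx$. It satisfies $\int_a^b\bar\phi^2v\le\lim\int_{\{a\le r\le b\}}\phi^2\,d\mathfrak m$.

**Lemma 5.** *Let $u$ be a tame function and $X$ a tame vector field. Then $\bar u\in W^{1,2}_{\rm loc}$ and*
$$u\approx\bar u,\qquad v\,\overline{\operatorname{div}X}=(v\,\overline{Xr})',\qquad\overline{Xu}=\bar u'\,\overline{Xr}.$$
*In particular, $\overline{u\phi}=\bar u\,\bar\phi$ for every $L^2$-bounded $\phi$.*

*Proof.* Cover $[a,b]$ by a grid of intervals $J$ of small length $\delta$, with midpoints $t_J$. By (2), $r^{-1}(J)\subset B(\sigma(t_J),\delta)$ for large $i$. Each point lies in at most two of these balls. So (T3) gives a step function $u_\delta$ on the grid with
$$\lim\|u-u_\delta\|_{L^2(\{a\le r\le b\})}\le C\delta,$$
where $C$ does not depend on $\delta$ or on the grid. Taking means gives $\|\bar u-u_\delta\|_{L^2[a,b]}\le C\delta$. Letting $\delta\to0$ proves $u\approx\bar u$.

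Using two grids offset by $\delta/2$, we also get $\|\bar u(\cdot+\delta/2)-\bar u\|_{L^2}\le C\delta$ locally. Hence $\bar u\in W^{1,2}_{\rm loc}$.

The second formula is the limit of $\int\psi\operatorname{div}X\,d\mathfrak m=-\int\psi'\,Xr\,d\mathfrak m$. Applying it to both $uX$ and $X$ gives the third. ∎

The field $\nabla r$ need not be tame, so we replace it.

**Lemma 6.** *We have $v\in W^{1,2}_{\rm loc}$, and there is a tame vector field $\nu$ with*
$$\nu\approx\nabla r,\qquad d\nu\approx0,\qquad\operatorname{div}\nu\approx H:=v'/v.$$

*Proof.* Solve $\Delta h=h$ with positive boundary values on a smooth bounded domain containing $B(p,i)$. Then $h>0$, and we normalize $h(p)=1$. The function $h(x)\cos y$ is harmonic on a domain in $M\times\mathbb R$, so (T4) gives $|\nabla\log h|\le C$ on $B(p,i-1)$. Thus $h$ and $\nabla h$ are tame. Put $\kappa=\bar h'$.

By (2) and Arzelà–Ascoli along $\sigma$, the mean $\bar h$ is locally Lipschitz and $h-\bar h\to0$ uniformly on annuli. The nonnegative measure $(n-1)/r-\Delta r$ has bounded mass on annuli, as one sees by integrating a cutoff against it. So for $\psi\in C_c^\infty(0,\infty)$,
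$$\int\psi\,\langle\nabla(h-\bar h),\nabla r\rangle=-\int(h-\bar h)(\psi'+\psi\,\Delta r)\to0.$$
That is, $\overline{\langle\nabla h,\nabla r\rangle}=\kappa$. Lemma 5 now gives $\overline{|\nabla h|^2}=\kappa^2$, and so $\kappa^2\in W^{1,2}_{\rm loc}$. Expanding $|\nabla h-\kappa\nabla r|^2$ shows that $\nabla h\approx\kappa\nabla r$.

The flux of $\nabla h$ out of $B(p,t)$ is $\int_{B(p,t)}h\,d\mathfrak m$. Hence $v\kappa\ge e^{-Ct}\min(1,t^n)$, so $\kappa$ is positive and lies in $W^{1,2}_{\rm loc}$.

Put $\nu=\nabla h/\kappa$. It is tame, and
$$\nu\approx\nabla r,\qquad d\nu=-\kappa'\kappa^{-2}\,dr\wedge dh\approx0,\qquad \operatorname{div}\nu\approx(\bar h-\kappa')/\kappa.$$
By Lemma 5, $v'=v\,\overline{\operatorname{div}\nu}$. This proves the remaining claims. ∎

## 5. The Gram matrix of $\theta$

Identify $\mathfrak g$ with $\mathbb R^k$ through the coordinates $x^j=x^j_{R_i}$. By (5), the norms $\|\cdot\|_{R_i}$ are uniformly equivalent to the Euclidean norm. By (3), the brackets converge to a Lie bracket $[\,,]_\infty$. The $j$-th coordinate of $[X,X']_\infty$ depends only on the first $j-1$ coordinates of $X$ and $X'$. In particular this bracket is nilpotent.

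By Proposition 4 and (3), $\theta$ is uniformly bounded on each ball $B(p,L)$, and $\operatorname{div}\theta$ is bounded. The Maurer–Cartan equation $d\theta(U,W)=-[\theta(U),\theta(W)]$ bounds $d\theta$. So $\theta$ is tame.

We remove its radial part and take the Gram matrix:
$$z=\overline{\theta(\nu)}=\overline{\theta(\nabla r)},\qquad\omega=\theta-z\,\nu,\qquad A=\big(\overline{\langle\omega^a,\omega^b\rangle}\big)_{a,b=1}^k.$$
Both $z$ and $A$ lie in $W^{1,2}_{\rm loc}$, so they are continuous. We regard the positive semidefinite matrix $A(t)$ as a map from covectors to vectors.

For a $W^{1,2}_{\rm loc}$ family of covectors $\xi(t)$, let $U_\xi=\sum\xi_a\omega^a$. This field is tame. Lemmas 5 and 6 give $d\omega\approx d\theta$ and
$$\langle U_\xi,\nu\rangle\approx0,\qquad\theta(U_\xi)\approx\omega(U_\xi)\approx A\xi,\qquad dU_\xi\approx\nu\wedge(\xi'\omega)+\xi\,d\theta.\tag{9}$$
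They also give, for every tame function $u$,
$$\overline{\nu u}=\bar u',\qquad\overline{U_\xi u}=0.\tag{10}$$

For $U=U_\xi$, take means in the pointwise identity
$$\tfrac12\,\nu|U|^2-U\langle U,\nu\rangle+\langle\nabla_U\nu,U\rangle=dU(\nu,U).$$
With $Z=[z,\cdot\,]_\infty$, the result is
$$\tfrac12(\xi A\xi)'+\overline{\langle\nabla_{U_\xi}\nu,U_\xi\rangle}=(\xi'-\xi Z)A\xi.\tag{11}$$

The next lemma shows that no direction of $\mathfrak g$ is lost. Its proof is a Frobenius-type argument.

**Lemma 7.** *$A(t)$ is positive definite for every $t>0$.*

*Proof.* **Step 1: kernels propagate.** Let $\xi$ solve the linear equation $\xi'=\xi Z$ with $\xi(t_0)\in\ker A(t_0)$. By (11),
$$|(\xi A\xi)'|\le2\,\overline{|\nabla\nu|}\;\xi A\xi.$$
Gronwall's inequality gives $\xi A\xi\equiv0$, that is, $U_\xi\approx0$.

**Step 2: the image of $A(t_0)$ is a subalgebra.** For $\xi$ as in Step 1 and constant covectors $\alpha,\beta$,
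$$dU_\xi(U_\alpha,U_\beta)=U_\alpha\langle U_\xi,U_\beta\rangle-U_\beta\langle U_\xi,U_\alpha\rangle-\langle U_\xi,\nabla_{U_\alpha}U_\beta-\nabla_{U_\beta}U_\alpha\rangle.$$
The right side has mean zero, by (10) and Step 1. By (9), the left side has mean $-\xi[A\alpha,A\beta]_\infty$. The image of $A(t_0)$ is the annihilator of its kernel, so it is closed under $[\,,]_\infty$.

**Step 3: the image is everything.** Suppose not. A proper subalgebra of a nilpotent Lie algebra lies in a hyperplane containing all brackets. So some nonzero $\chi\in\ker A(t_0)$ vanishes on all $[\,,]_\infty$-brackets. Then $\chi Z=0$, and Step 1 gives $U_\chi\approx0$. Hence
$$\tau:=\chi\theta-\chi(z)\,dr\approx0.$$

The form $\tau$ is uniformly bounded on $B(p,2)$. Moreover $\mathfrak m(B(p,a))\to0$ as $a\to0$, uniformly in $i$. Indeed, $B(p,3a)$ contains the disjoint balls $B(p,a)$ and $B(\sigma(2a),a)$, so (T1) gives $\mathfrak m(B(p,3a))\ge(1+3^{-n})\,\mathfrak m(B(p,a))$. Thus the average of $|\tau|^2$ over $B(p,2)$ tends to $0$.

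The same holds over $\tilde B=B(\tilde p,2)$, by the usual covering argument (compare [KW]). Namely, let $N=\#\Gamma(4R_i)$. Each point of $B(p,2)$ has at most $N$ lifts in $\tilde B$ and at least $N$ lifts in $B(\tilde p,6)$. So the average upstairs is at most $3^n$ times the average downstairs.

On $\tilde B$, consider
$$u=\chi(Y)-\int_0^r\chi(z(t))\,dt.$$
By Proposition 4, (3) and (7), $Y$ and $dY$ are uniformly bounded there. Since $\chi$ kills brackets in the limit, (7) shows that $du-\tau\to0$ uniformly. So $|du|$ is uniformly bounded and its mean square on $\tilde B$ tends to $0$. By (T3) and (T1), $u-u_{\tilde B}\to0$ uniformly on the closed unit ball.

For $\gamma\in\Gamma(R_i)$ we have $r(\gamma\tilde p)=0$ and $F(\gamma\tilde p)=\gamma F(\tilde p)$. So BCH gives
$$\chi(\log\gamma)=u(\gamma\tilde p)-u(\tilde p)+o(1)\to0,$$
uniformly in $\gamma$. As $\chi$ also kills brackets in the limit, $\sup_{K_{R_i}}|\chi|\to0$. But $K_{R_i}$ contains the standard basis of $\mathbb R^k$. Hence $\chi=0$, a contradiction. ∎

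## 6. Proof of Theorem 1

Apply Gram–Schmidt to $x^1,\dots,x^k$ with respect to $A(t)$. This gives orthonormal covectors $\xi_j\in\ell_j^{-1}x^j+\operatorname{span}(x^1,\dots,x^{j-1})$, where $\ell_j>0$ and
$$\ell_j^2=\min\{\xi A\xi:\ \xi\in x^j+\operatorname{span}(x^1,\dots,x^{j-1})\}.$$
By Lemma 7, $\xi_j$ and $\ell_j$ lie in $W^{1,2}_{\rm loc}$.

The tame fields $e_0=\nu$ and $e_j=U_{\xi_j}$ satisfy $\langle e_j,e_l\rangle\approx\delta_{jl}$. Modulo $x^1,\dots,x^{j-1}$ we have $\xi_j'-\xi_jZ\equiv-(\ell_j'/\ell_j)\xi_j$. So (11) reads
$$\overline{\langle\nabla_{e_j}\nu,e_j\rangle}=-\ell_j'/\ell_j\qquad(1\le j\le k).\tag{12}$$

**The functions $\ell_j$ satisfy (1).** Given $\eta$, put
$$f=\eta/\sqrt v,\qquad\mu=\eta'/\sqrt v,\qquad X=f\nu,\qquad T=\nabla X-\mu\,\mathrm{Id}.$$
Then $f'=\mu-Hf/2$. Lemma 6 gives $dX\approx0$ and $\operatorname{div}X-\mu\approx Hf/2$. By (T2),
$$\begin{aligned}\lim\int|T|^2d\mathfrak m&\le\lim\int\big[(\operatorname{div}X-\mu)^2+(n-1)\mu^2\big]d\mathfrak m\\&=\int\big[\tfrac14H^2\eta^2+(n-1)\eta'^2\big]dt.\end{aligned}$$

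Let $q_j=\overline{T(e_j,e_j)}$. By (10) and (12), $q_0=f'-\mu=-Hf/2$ and $q_j=-f\ell_j'/\ell_j-\mu$ for $j\ge1$. Expanding $0\le\int|T-\sum_jq_j\,e_j\otimes e_j|^2d\mathfrak m$ gives
$$\lim\int|T|^2d\mathfrak m\ge\int\sum_{j=0}^kq_j^2\,v\,dt=\int\Big[\tfrac14H^2\eta^2+\sum_{j=1}^k\Big(\eta'+\frac{\ell_j'}{\ell_j}\eta\Big)^2\Big]dt.$$
Comparing the two bounds proves (1).

**The functions $\ell_j$ are small near $0$.** Fix $0<t\le1$, and consider the covectors
$$\frac{\lambda_j(tR_i)}{\lambda_j(R_i)}\,x^j_{tR_i}.$$
They agree with $x^j$ on $\operatorname{span}(E_j,\dots,E_k)$, so they lie in $x^j+\operatorname{span}(x^1,\dots,x^{j-1})$. By (3) and (5) they are bounded in $i$. Let $\xi$ be their limit.

By (9), $\xi A\xi\le\overline{|\xi\theta|^2}$. Proposition 4 at scale $tR_i$ gives $|x^j_{tR_i}\theta|\le C/t$ on $B(p,t)$, with $C$ independent of $t$. Since $A$ is continuous,
$$\ell_j(t)\le\frac Ct\,\lim\frac{\lambda_j(tR_i)}{\lambda_j(R_i)}.$$
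Raise this to the power $c_j$, multiply over $j$, and use (8). Since $s_j-1=(c_j-1)/2$, we get
$$\sum_jc_j\log\frac1{\ell_j(t)}\ \ge\ \frac12\sum_jc_j(c_j-1)\,\log\frac1t-C\qquad(0<t\le1).\tag{13}$$

**Conclusion.** Let $0<\varepsilon<1$ and $L=\log(1/\varepsilon)$. Take the continuous function $\eta$ that equals $\sqrt t$ on $[\varepsilon,1]$, is affine on $[\varepsilon/2,\varepsilon]$ and on $[1,2]$, and vanishes elsewhere. Then $4\int\eta'^2=L+12$.

Use (1), then the inequality $y^2\ge2c_jy-c_j^2$, then (13):
$$\begin{aligned}(n-1)(L+12)&\ge\sum_j\int_\varepsilon^1\Big(1+\frac{2t\ell_j'}{\ell_j}\Big)^2\frac{dt}t\\&\ge\sum_j\Big[(2c_j-c_j^2)L+4c_j\log\frac{\ell_j(1)}{\ell_j(\varepsilon)}\Big]\\&\ge L\sum_jc_j^2-C.\end{aligned}$$
Letting $L\to\infty$ gives $n-1\ge\sum c_j^2=D(\Gamma)$. This proves Theorem 1, and with it Theorem A. ∎

## 7. The bound is optimal to within one

This section is not needed for the proof. Let $\Lambda$ be any finitely generated, torsion-free, nonabelian nilpotent group, with $G$, $E_j$ and $s_j$ as above. Put $q=D(\Lambda)+2-k$. On $\mathbb R^q\times(\Lambda\backslash G)$, take Wei's ansatz [We]
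$$dr^2+f^2g_{S^{q-1}}+\sum_jh_j^2\,(E_j^*)^2,\qquad f=r(1+r^2)^{-1/4},\quad h_j=\varepsilon^{s_j-1}(1+r^2)^{-\alpha_j/2}.$$
Here $(E_j^*)$ is the dual left-invariant coframe and $\alpha_j=(1+\delta)s_j-1$. This metric is smooth and complete, with sublinear diameter growth.

Since $q-1=1+4\sum s_j(s_j-1)$, we can fix $\delta>0$ with $q-1>4\sum\alpha_j(\alpha_j+1)$. The Ricci tensor splits into three blocks, because $[E_a,E_b]$ has no $E_a$-component.

- In the radial direction it equals
$$(1+r^2)^{-2}\Big[\tfrac14(q-1)(r^2+6)+\sum_j\alpha_j\big(1-(\alpha_j+1)r^2\big)\Big]>0.$$
- On the sphere it is nonnegative, since $f''\le0$, $0<f'\le1$ and $h_j'\le0$.
- On the nilmanifold it is the intrinsic Ricci tensor plus the diagonal matrix with entries
$$\alpha_j(1+r^2)^{-2}\Big[q+r^2\Big(\tfrac{q-1}2-1-\sum_l\alpha_l\Big)\Big]\ge\frac1{C(1+r^2)}.$$
The structure constants in the frame $E_j/h_j$ are $O(\varepsilon(1+r^2)^{-1/2})$, since $[\mathfrak g^a,\mathfrak g^b]\subset\mathfrak g^{a+b}$. So the intrinsic term is $O(\varepsilon^2/(1+r^2))$.

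Thus $\mathrm{Ric}\ge0$ for small $\varepsilon$. The least dimension in which $\Lambda$ occurs is therefore $D(\Lambda)+1$ or $D(\Lambda)+2$. We do not decide which. For the Heisenberg group, this is the question about dimension $12$ raised in [NPZ].
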